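\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newcommand\R{\mathbb R}
\newcommand\W{{\rm W}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Op{\operatorname{Op}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotics of Dirac Energy for the Magnetic Schr\"odinger Operator:
a Proof without Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ivrii's Weyl asymptotics for the Dirac energy of a
two-dimensional magnetic Schr\"odinger operator, with a smaller remainder.
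The energy, which is quadratic in the spectral projector, is reduced to a
trace linear in it. This trace is estimated by a commutator identity.
\end{abstract}

\section{Introduction}

Our subject is the Dirac energy
\begin{equation}\label{1-1}
I=\iint\omega(x,y)\psi_2(x)\psi_1(y)\,|e(x,y,0)|^2\,dx\,dy .
\end{equation}
Here $e(x,y,0)$ is the kernel of $1_{(-\infty,0]}(A)$, and $A$ is a
self-adjoint realization in $L^2(\R^2)$ of
\begin{equation}\label{1-2}
A=\frac12\Bigl(\sum_{j,k}P_jg^{jk}(x)P_k-V\Bigr),\qquad P_j=hD_j-\mu V_j ,
\end{equation}
with smooth real coefficients and $(g^{jk})>0$. We take
$\psi_1,\psi_2\in C_0^\infty(B(0,1))$ and
\begin{equation}\label{1-3}
\omega(x,y)=\Omega(x,y,x-y),\qquad
\Omega(x,y,tz)=t^{-\kappa}\Omega(x,y,z)\quad(t>0),
\end{equation}
where $0<\kappa<2$ and $\Omega$ is smooth for $z\ne0$. The
\emph{non-magnetic Weyl expression} is obtained by dropping the field and
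freezing the coefficients at the midpoint:
\begin{equation}\label{1-4}
\begin{gathered}
\cI=h^{-4}\iint\omega(x,y)\psi_2(x)\psi_1(y)
\Bigl|k^\W_{(x+y)/2}\Bigl(\frac{x-y}h\Bigr)\Bigr|^2dx\,dy,\\
k^\W_y(z)=(2\pi)^{-2}\int_{\cD_y}e^{iz\cdot\xi}\,d\xi,\qquad
\cD_y=\Bigl\{\xi:\sum g^{jk}(y)\xi_j\xi_k\le V(y)\Bigr\}.
\end{gathered}
\end{equation}
Remark~\ref{rem-3-3} compares it with the one-term formula of \cite{I1},
which needs a correction for some weights that are not even in $z$.

For bounded $\mu$ Ivrii \cite{I1} showed that $I-\cI=O(h^{-1-\kappa})$.
Rescaling turns this into $O(\mu h^{-1-\kappa})$, and Landau levels prevent
any improvement without further assumptions. Let
$F=g^{-1/2}(\partial_1V_2-\partial_2V_1)$, where $g=\det(g^{jk})^{-1}$, and
suppose that $V>0$, $F\neq0$ and $\nabla(V/F)\neq0$. The main theorem of
\cite{I2} then bounds the remainder by a constant times
\begin{equation}\label{1-5}
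\mu^{-1}h^{-1-\kappa}+\mu^{2\kappa+1}h^{-1}+\mu^{3\kappa}h^{-1}
+\mu^2h^{-1/2-\kappa}|\log h|^{1/2}
\end{equation}
if $\mu\le\epsilon(h|\log h|)^{-1/4}$, and by a constant times
\begin{equation}\label{1-6}
(\mu^4h|\log h|)^{2/3}h^{-1-\kappa}+\mu^{2\kappa+1}h^{-1}
\end{equation}
if $\epsilon(h|\log h|)^{-1/4}\le\mu\le\epsilon(h|\log h|)^{-2/5}$.

The proof in \cite{I2} starts from the propagation theory of
\cite[Chapter 6]{I0} for times of order $\mu$. It descends to times of order
$\mu^{-1}$ by estimating, zone by zone, the self-intersections (\emph{loops})
of the drifting cyclotron orbits, and then invokes \cite{I1}. The later
treatment \cite{I3} also goes through the loops. The commutator estimates of
\cite{FM,BBMN} control such projectors off the diagonal, but they are upper
bounds rather than asymptotics.

We use none of these results. We prove that for $1\le\mu\le h^{-1/2}$
\begin{equation}\label{1-7}
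|I-\cI|\le C\mu^{-1}h^{-1-\kappa}+C(\mu h)^{1+\sigma}h^{-2-\kappa}
\qquad(0<\sigma\le\kappa,\ \sigma<1),
\end{equation}
which implies both \eqref{1-5} and \eqref{1-6}. The idea is to write the
projector as $f(2A)+r(2A)$, where $f$ involves only times shorter than one
cyclotron period. The term $r(2A)$ contains all the loops, but it lives in an
energy window of width $\mu h$. For this reason alone its quadratic
contribution to $I$ is small. Its linear contribution is a trace, and loops
that are not periodic orbits do not affect a trace.

Section~\ref{sect-2} constructs $f$ and $r$ and estimates such traces.
Section~\ref{sect-3} reduces $I$ to one of them and ends with the theorem.

Several devices are borrowed. The phase in subsection~\ref{sect-2-1} is
H\"ormander's \cite{Ho}, and the change of variables in
subsection~\ref{sect-3-1} is Kuranishi's. That oscillatory integrals can be
used for bounded $\mu$ is remarked in \cite{I1}. Proposition~\ref{prop-2-3}
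is a version of Ivrii's local Weyl law \cite{I0}, and the use of the drift
of the guiding center for it is his. Our stationary proof of it combines
averaging \cite{K}, a conjugate operator \cite{M}, double operator integrals
\cite{BS}, and Wegner's trick of writing a density of states as a
derivative~\cite{We}.

\section{Estimates}\label{sect-2}

\subsection{Short Times}\label{sect-2-1}

\subsubsection{}
Throughout, $h$ is small and
\begin{gather}
V\ge\epsilon,\qquad|F|\ge\epsilon,\qquad|\nabla(V/F)|\ge\epsilon
\qquad\text{in }B(0,1),\label{2-1}\\
1\le\mu\le h^{-1/2}.\label{2-2}
\end{gather}
Put $\hbar=\mu h$, $H=2A$, $\mathbf V=(V_1,V_2)$,
$\langle t\rangle=(1+|t|^2)^{1/2}$ and
\[
p=\xi-\mu\mathbf V(x),\qquad\lambda(x,p)=\sum g^{jk}(x)p_jp_k-V(x).
\]
The $h$-Weyl symbol of $H$ is $\lambda+O(h^2)$. Choose $\tau_0\in(0,1)$ so
that \eqref{2-1} holds for $V+\tau$, with $\epsilon/2$, whenever
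$|\tau|\le5\tau_0$. Fix an even $\chi\in C_0^\infty((-\tau_0,\tau_0))$ with
$0\le\chi\le1$ and $\chi=1$ near $0$.

Let $y$ range over a compact subset of $B(0,1)$; all estimates are uniform in
$y$ and $\mu$. Set $x=y+hz$, $X=\hbar z$, and conjugate $H$ by
$e^{i\mu\mathbf V(y)\cdot z}$. Near $X=0$ it becomes an $\hbar$-differential
operator in $X$ with uniformly smooth coefficients. Its Weyl symbol is
$\Lambda(X,\xi)+O(\hbar^2)$, where $\Lambda$ is real and
$\Lambda(0,\xi)=\lambda_y(\xi):=\lambda(y,\xi)$. For a function $\rho$ let
\[
k_\rho(z)=h^2e^{-i\mu\mathbf V(y)\cdot z}\rho(H)(y+hz,y).
\]
In the variable $z$ this is $\rho(H)\delta_0$, so
$\|k_\rho\|^2=k_{|\rho|^2}(0)$, with the norm of $L^2(dz)$. A function is
\emph{negligible} if it is $O(\hbar^\infty)$ in this norm and uniformly for
small $|X|$. We write $\equiv$ for equality modulo such functions.

We need only textbook tools \cite{DS,Z}: the Weyl calculus, the local WKB
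construction, the calculus of Fourier integral operators with Egorov's
theorem, and the following two facts. The first is the interior elliptic
estimate, which in the variable $x$ and for $U\Subset U'\Subset B(0,1)$ reads
\begin{equation}\label{2-3}
h\sup_U|u|+\sum_{|\alpha|\le2}\|P^\alpha u\|_{L^2(U)}
\le C\bigl(\|Hu\|_{L^2(U')}+\|u\|_{L^2(U')}\bigr).
\end{equation}
The second is the functional calculus \cite[Chapter 8]{DS}. Let $\phi$ be
smooth, zero near $+\infty$ and constant near $-\infty$. Then $\phi(H)$ is
locally, modulo $O(\hbar^\infty)$, an $\hbar$-pseudodifferential operator
with Weyl symbol $\phi(\Lambda)+O(\hbar^2)$, and every term of the expansion
is supported where $\Lambda\in\supp\phi$.\footnote{For $\phi\in C_0^\infty$
the Helffer--Sj\"ostrand formula needs only self-adjointness and a local
parametrix of the resolvent. The far negative spectrum, if there is any, is
negligible. Indeed, let $\Pi_n=1_{[-n-1,-n)}(H)$ with $n$ large, and let
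$\psi,\psi'$ be real cut-offs with $\psi'=1$ on $\supp\psi$. The identity
$\Re(\psi(H+n)u,\psi u)=((H+n)\psi u,\psi u)-h^2\||\nabla\psi|_gu\|^2$ gives
$\|\psi\Pi_n\|\le Chn^{-1/2}\|\psi'\Pi_n\|$. Iteration and \eqref{2-3} give
$\|\Pi_n\delta_y\|=O((h/n)^\infty)$.}

\subsubsection{}
If $|\lambda_y(\xi)|\le5\tau_0$, then $\xi\cdot\partial_\xi\lambda_y>0$, so
the line $X\cdot\xi=0$ is non-characteristic. Near $X=0$ we solve
\[
\Lambda(X,\partial_XS)=\lambda_y(\xi),\qquad S|_{X\cdot\xi=0}=0,\qquad
\partial_XS(0,\xi)=\xi ,
\]
and then the transport equations for an amplitude $a$ equal to $1$ on that
line. The first transport equation is real.

Let $\theta\in C_0^\infty(B(0,2))$ be real and equal to $1$ on $B(0,1)$, and
put $\theta_t(X)=\theta(X/t)$. Fix a small $\varepsilon>0$. We extend $S$ and
$a$ to all $(X,\xi)$ by multiplying $S-X\cdot\xi$ and $a-1$ by
$\theta_{5\varepsilon}(X)$ and by a cut-off in $\xi$. The distorted plane
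waves $u_\xi(z)=e^{iS(\hbar z,\xi)/\hbar}a(\hbar z,\xi)$ then satisfy
\begin{gather}
(H-\lambda_y(\xi))u_\xi=O(\hbar^\infty)\qquad\text{for }
|X|\le5\varepsilon,\ |\lambda_y(\xi)|\le4\tau_0,\label{2-4}\\
S=X\cdot\xi+O(|X|^2),\qquad a(0,\xi)=1,\qquad\Im a=O(\hbar)
\text{ in }C^\infty.\label{2-5}
\end{gather}
Moreover $\partial_XS-\xi$, $\partial_X\partial_\xi S-\mathrm{Id}$ and $a-1$
are $O(\varepsilon)$ everywhere. Define
\[
Wc=(2\pi)^{-2}\int u_\xi\,c(\xi)\,d\xi .
\]
The map $\mathcal W:u\mapsto W\hat u$ is a Fourier integral operator, and
$\mathcal W^*\mathcal W$, $\mathcal W\mathcal W^*$ are pseudodifferential
with principal symbols $1+O(\varepsilon)$. Hence $W:L^2(d\xi)\to L^2(dz)$ and
its inverse are uniformly bounded.

\begin{proposition}\label{prop-2-1}
There is a decomposition $1_{(-\infty,0]}=f+r$ into real functions,
independent of $y$, with the following properties.

\noindent{\rm(i)} On $\tau\ne0$ the function $r$ is odd, and
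$|r^{(j)}(\tau)|\le C_{jN}\hbar^{-j}\langle\tau/\hbar\rangle^{-N}$ for all
$j,N$.

\noindent{\rm(ii)} $k_f$ is negligible for $|X|\ge\varepsilon$, and
$k_f\equiv Wc_f$, where $c_f$ has bounded support,
$\Re c_f=f(\lambda_y)+O(\hbar^2)$ and $\Im c_f=O(\hbar)$.

\noindent{\rm(iii)} $\|H^jk_r\|\le C_j\hbar^{j+1/2}$ for all $j\geq0$, and
\begin{equation}\label{2-6}
h^2\langle H\rangle^{-2}(y,y)\le C,\qquad
h^2\langle H/\hbar\rangle^{-2}(y,y)\le C\hbar .
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi$ be $\chi$ or $\phi_0=(1-\chi)1_{(-\infty,0]}$, and let $\Phi$ be
the Weyl symbol of $\phi(H)$. Then
$k_\phi\equiv(2\pi)^{-2}\int e^{iz\cdot\xi}
\theta_\varepsilon(\hbar z)\Phi(\hbar z/2,\xi)\,d\xi$. We expand in powers of
$\hbar$ both this amplitude and
\[
e^{-iz\cdot\xi}u_\xi=1+\tfrac i2\hbar\,\partial_X^2S(0,\xi)[z,z]
+\hbar z\cdot\partial_Xa(0,\xi)+\dots
\]
Integration by parts replaces $z$ by $i\partial_\xi$. For $c\in C_0^\infty$
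this gives
\[
\widehat{k_\phi}\sim\phi(\lambda_y)+i\hbar\Phi_1+\hbar^2\Phi_2+\dots,\qquad
\widehat{Wc}\sim c+i\hbar L_1c+\hbar^2L_2c+\dots,
\]
where the $L_j$ are differential operators and $\Phi_1$, $L_1$ are real.
Equate the two series, solve for $c$ recursively and take an asymptotic sum
$c_\phi$. Both oscillatory integrals are bounded in the Schwartz class, so
the formal equality implies $k_\phi\equiv Wc_\phi$. By construction $c_\phi$
is supported where $\lambda_y\in\supp\phi$, and
$\Re c_\phi=\phi(\lambda_y)+O(\hbar^2)$, $\Im c_\phi=O(\hbar)$.

Consider $v(t)=W(e^{it\lambda_y/\hbar}c_\chi)$ for
$|t|\le t_0\ll\varepsilon$. Where $|X|\ge\varepsilon$ we have
$|\partial_\xi(S+t\lambda_y)|\ge|X|/2$, so there $v(t)$ is negligible with
all derivatives. By \eqref{2-4}, so is
$(\hbar D_t-H)\theta_\varepsilon v(t)$ everywhere. Duhamel's formula and
\eqref{2-3} give $e^{itH/\hbar}k_\chi\equiv v(t)$, and the same for the
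$t$-derivatives.

Let $\Theta(\tau)=\Theta(0)+\int m(t)t^{-1}(e^{it\tau}-1)\,dt$, with $m$
bounded and supported in $[-t_0,t_0]$. Integrating in $t$ we get
\begin{equation}\label{2-7}
\Theta(H/\hbar)k_\chi\equiv W\bigl(\Theta(\lambda_y/\hbar)c_\chi\bigr),
\end{equation}
and both sides are negligible for $|X|\ge\varepsilon$.

Take an even Schwartz function $\beta\ge0$ with $\int\beta=1$ and
$\supp\hat\beta\subset[-t_0,t_0]$. With $\Theta(\tau)=\int_\tau^\infty\beta$
put
\[
f=\phi_0+\chi\,\Theta(\cdot/\hbar),\qquad
r=\chi\cdot\bigl(1_{(-\infty,0]}-\Theta(\cdot/\hbar)\bigr).
\]
Then (i) is clear, and (ii) holds with
$c_f=c_{\phi_0}+\Theta(\lambda_y/\hbar)c_\chi$.

The first bound in \eqref{2-6} follows from \eqref{2-3}. For the second, use
\eqref{2-7} at $z=0$ with
$\Theta=\beta*\langle\cdot\rangle^{-2}\asymp\langle\cdot\rangle^{-2}$, and
note that
$(1-\chi)\langle\tau/\hbar\rangle^{-2}\le C\hbar^2\langle\tau\rangle^{-2}$.
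The bound on $H^jk_r$ follows, since
$|\tau^jr|^2\le C\hbar^{2j}\langle\tau/\hbar\rangle^{-2}$.
\end{proof}

\subsection{Drift}\label{sect-2-2}

This is the only place where the last two conditions in \eqref{2-1} are used.

\subsubsection{}
Call a \emph{symbol} a smooth function $q(x,p)$ supported in
$\{|\lambda|\le\tau_0\}$ over a compact subset of $B(0,1)$. Estimates of
symbols include their derivatives in $(x,p)$. In these variables the Poisson
bracket is
\begin{equation}\label{2-8}
\{q,b\}=\{q,b\}_0-\mu F\sqrt g\,(q_{p_1}b_{p_2}-q_{p_2}b_{p_1}),\qquad
\{q,b\}_0=q_p\cdot b_x-q_x\cdot b_p .
\end{equation}
Introduce coordinates $(x,\lambda,\vartheta)$ by
$p=\sqrt{V+\lambda}\,(g^{jk})^{-1/2}(\cos\vartheta,\sin\vartheta)$, and let
$\bar q$ be the mean of $q$ in $\vartheta$. By \eqref{2-8},
\[
\cL:=\{\lambda,\cdot\}=\mu\cL_1+\cL_0,\qquad
\cL_1=-2F\partial_\vartheta,\quad\cL_0=\{\lambda,\cdot\}_0 .
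\]
The equation $\cL_1b=q$ is solvable, with any prescribed $\bar b$, when
$\bar q=0$. If $q=q(x,\lambda)$, then $\cL_0q=2\sum g^{jk}p_k\partial_jq$ has
mean zero. So, given $q_0=q_0(x,\lambda)$, we can find in turn
$q_1,w_0,q_2,w_1,q_3$ with
\begin{gather*}
\cL_1q_1=-\cL_0q_0,\qquad w_0=\overline{\cL_0q_1},\qquad
\cL_1q_2=w_0-\cL_0q_1,\\
\cL_1w_1=-\cL_0w_0,\quad\bar w_1=\overline{\cL_0q_2},\qquad
\cL_1q_3=w_1-\cL_0q_2 .
\end{gather*}
Supports in $(x,\lambda)$ do not grow. For $\tilde q=\sum_{j\le3}\mu^{-j}q_j$
we get $\cL\tilde q=\mu^{-1}w_0+\mu^{-2}w_1+O(\mu^{-3})$, and therefore
\begin{equation}\label{2-9}
\tilde q=q_0+O(\mu^{-1}),\qquad\cL^2\tilde q=O(\mu^{-2}).
\end{equation}

With a real function $\ell(x)$ associate the guiding center observable
\[
G=\mu\ell+\nu\cdot p,\qquad
\nu=(F\sqrt g)^{-1}(-\partial_2\ell,\partial_1\ell).
\]
The terms with $\mu$ cancel in \eqref{2-8}, so
$\{G,\cdot\}=\{\nu\cdot p,\cdot\}_0$. In particular
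\[
v:=\{G,\lambda\}=\sum(\nu\cdot\nabla g^{jk})p_jp_k
-2\sum g^{jm}(\partial_j\nu^k)p_kp_m-\nu\cdot\nabla V
\]
does not depend on $\mu$. We have
$\overline{p_jp_k}=\frac12(V+\lambda)g_{jk}$, where $(g_{jk})=(g^{jk})^{-1}$,
and $\operatorname{div}(F\sqrt g\,\nu)=0$. Hence, with $\lambda$ held fixed,
\[
\bar v=(V+\lambda)\frac{\nu\cdot\nabla F}F-\nu\cdot\nabla V
=-F\,\nu\cdot\nabla\frac{V+\lambda}F .
\]
By \eqref{2-1} and the choice of a small $\tau_0$, for each $x_0\in B(0,1)$
there are $\gamma_0>0$ and a linear $\ell$ such that
\begin{equation}\label{2-10}
|\bar v|\ge C^{-1}\qquad\text{for }|x-x_0|\le2\gamma_0,\ |\lambda|\le\tau_0 .
\end{equation}

\subsubsection{}
Let $\Op(q)=\psi\,q(x,\xi-\mu\mathbf V(x))^{\rm w}\psi$, with the $h$-Weyl
quantization and a cut-off $\psi(x)$ equal to $1$ near the support of $q$.
Another choice of $\psi$ changes it by $O(h^\infty)$ in trace norm. Fix $x_0$
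and put
\[
s_0=\max(h/\mu,\hbar^2)\le\hbar,\qquad
n(\gamma,s)=h^2\int_{B(x_0,\gamma)}\langle H/s\rangle^{-2}(x,x)\,dx .
\]

\begin{proposition}\label{prop-2-2}
Let $0<\gamma<\gamma'\le2\gamma_0$ and $s_0\le s\le\hbar$. Let $\rho=R'$ be
smooth, with
\[
|\rho|\le\langle\tau/\hbar\rangle^{-2},\qquad|\rho''|\le(s+|\tau|)^{-2},
\qquad|R|\le s+\hbar\langle\tau/\hbar\rangle^{-2}.
\]
Then, with fixed $C$ and $M$, every symbol $q$ supported over $B(x_0,\gamma)$
satisfies
\[
h^2|\Tr\Op(q)\rho(H)|\le C(\gamma'-\gamma)^{-M}\|q\|_{C^M}\,\mathcal E,
\qquad\mathcal E=s+(s_0/s)^2n(\gamma',s).
\]
\end{proposition}

\begin{proof}
Take $\psi$ supported in $U'=B(x_0,\gamma')$. Multiply $\ell$ by a cut-off
that is supported in $U'$ and equals $1$ near $\supp\psi$. We denote by $G$
also the corresponding symmetric first order differential operator. Only
finitely many derivatives of $q$ and of the cut-offs enter below. So all
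constants have the stated form, and we suppress them.

Let $\Psi$ be the class of operators with kernels supported in
$\supp\psi\times\supp\psi$ and with Weyl symbols satisfying
$\partial_x^\alpha\partial_\xi^\beta b=O(\mu^{|\alpha|}\langle p\rangle^{-N})$
for all $\alpha,\beta,N$. In the variable $\mu x$ these are ordinary
$\hbar$-pseudodifferential operators. They have norm $O(1)$ and trace norm
$O(h^{-2})$. By \eqref{2-6}, for $Q\in\Psi$,
\begin{equation}\label{2-11}
|\phi|\le\alpha_1+\alpha_2\langle\tau/\hbar\rangle^{-2}\quad\Longrightarrow
\quad h^2|\Tr Q\phi(H)|\le C(\alpha_1+\alpha_2\hbar).
\end{equation}
The Weyl calculus gives $H\Psi\subset\Psi$, $[H,\Psi]\subset\hbar\Psi$ and
\begin{equation}\label{2-12}
[H,\Op(q)]\in-ih\Op(\cL q)+\hbar^3\Psi,\qquad[G,\Op(q)]\in h\Psi .
\end{equation}
The last inclusion holds because $\{G,q\}=O(1)$ and $\mu\hbar^3\le h$.
Further, $T=ih^{-1}[G,H]$ has symbol $v+O(h^2)$. It is a polynomial of degree
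two in $P_1,P_2$ with bounded coefficients supported in $U'$. Write
$N(q)=h^2\Tr\Op(q)\rho(H)$.

\medskip\noindent
(a) \emph{If $\tilde q=O(1)$ and $\cL^2\tilde q=O(\mu^{-2})$, then
$N(v\tilde q)=O(\mathcal E)$.}

Put $Q=\Op(\tilde q)$. Applying \eqref{2-12} twice gives
$Q_2:=[H,[H,Q]]\in s_0^2\Psi$.

Let $\Pi$ be the spectral measure of $H$. For Hilbert--Schmidt operators
$S_1,S_2$, the expression $\Tr S_1\Pi(d\tau)S_2\Pi(d\tau')$ is a measure of
total variation at most $\|S_1\|_2\|S_2\|_2$ \cite{BS}. (For discrete
spectrum this is the Cauchy inequality for matrix elements.) The operators
$H^jQH^k$ are Hilbert--Schmidt, and so is $G(H+i)^{-2}$ by \eqref{2-3} and
\eqref{2-6}. Hence $m=\Tr Q\,\Pi(d\tau)\,G\,\Pi(d\tau')$ is a measure with
finite moments. We integrate against it the trapezoid rule
\begin{equation}\label{2-13}
R(\tau)-R(\tau')=\frac{\tau-\tau'}2\bigl(\rho(\tau)+\rho(\tau')\bigr)
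+O\Bigl(\frac{|\tau-\tau'|^3}{s^2+\tau'^2}\Bigr).
\end{equation}
This rule follows from the bound on $\rho''$ if
$|\tau-\tau'|\le\frac12(s+|\tau'|)$, and from $|\rho|\le1$ otherwise.

The left side gives $\Tr[G,Q]R(H)$, which is $O(sh^{-1})$ by \eqref{2-11} and
\eqref{2-12}. The first term on the right gives
$\frac{ih}2\Tr(TQ+QT)\rho(H)$. Since
$\frac12(TQ+QT)\in\Op(v\tilde q)+\hbar\Psi$, this equals
$ih^{-1}(N(v\tilde q)+O(\hbar^2))$. The error term gives at most
\begin{multline*}
Ch\,\|(H-is)^{-1}(H+i)Q_2\|_2\,\|T(H+i)^{-1}(H+is)^{-1}\|_2\\
\le Chs_0^2\,\|1_{U'}(H+is)^{-1}\|_2^2=Ch^{-1}(s_0/s)^2n(\gamma',s).
\end{multline*}
Here we used $(H+i)Q_2\in s_0^2\Psi$ for the first factor and \eqref{2-3} for
the second. This proves (a).

\medskip\noindent
(b) For general $q$ put $q_0=\bar q/\bar v$, which \eqref{2-10} allows. Take
$\tilde q$ from \eqref{2-9}, and solve $\cL_1b=q-vq_0$. Then
\[
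q=v\tilde q+\mu^{-1}\cL b+\mu^{-1}q'
\]
with a symbol $q'=O(1)$ supported over the same ball. Since
$\Tr[H,\Op(b)]\rho(H)=0$, \eqref{2-12} and \eqref{2-11} give
$N(\mu^{-1}\cL b)=O(\hbar^3)$. So $N(q)=\mu^{-1}N(q')+O(\mathcal E)$ by (a).
Repeating this once gives $N(q)=\mu^{-2}N(q'')+O(\mathcal E)$. By
\eqref{2-11} the first term is $O(\mu^{-2}\hbar)=O(s_0)$.
\end{proof}

\subsubsection{}
Proposition~\ref{prop-2-2} also controls the quantity $n$ on its right side,
and this closes the estimate.

\begin{proposition}\label{prop-2-3}
For every fixed symbol $q$ we have $h^2|\Tr\Op(q)r(H)|\le Cs_0$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop-2-2} to a constant multiple of
$\rho=\langle\tau/s\rangle^{-2}$, $R=s\arctan(\tau/s)$, and to the symbol
$\psi_0(x)\chi(\lambda)$. Here $\psi_0\ge0$ equals $1$ on $B(x_0,\gamma)$ and
is supported in $B(x_0,\frac12(\gamma+\gamma'))$. By the functional calculus,
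$\psi_0\chi(H)\in\Op(\psi_0\chi(\lambda))+\hbar\Psi$ up to $O(h^\infty)$ in
trace norm. Also $(1-\chi)\rho\le C\hbar^2\langle\tau\rangle^{-2}$. By
\eqref{2-11} and \eqref{2-6} each discrepancy costs $O(\hbar^2)$. Thus, with
a larger $M$,
\[
n(\gamma,s)\le C(\gamma'-\gamma)^{-M}\bigl(s+(s_0/s)^2n(\gamma',s)\bigr),
\qquad s_0\le s\le\hbar .
\]
The function $n$ increases in both arguments, and
$n(2\gamma_0,\hbar)\le C\hbar$. Put
\[
\gamma_j=(2-2^{-j})\gamma_0,\qquad s_j=\min(2^{Mj}s_0,\hbar),\qquad
d_j=4^{-Mj}n(\gamma_j,s_j).
\]
The sequence $d_j$ is bounded, and $d_j\le Cs_0+C2^{-Mj}d_{j+1}$ (trivially
so if $s_j=\hbar$). Fix $j_0$ with $C2^{-Mj_0}\le\frac12$. Then
$\sup_{j\ge j_0}d_j\le2Cs_0$, and hence
\begin{equation}\label{2-14}
n(\gamma_0,s_0)\le4^{Mj_0}d_{j_0}\le C's_0 .
\end{equation}

By a partition of unity we may assume that $q$ is supported over
$B(x_0,\gamma_0/2)$, and we take $\gamma'=\gamma_0$. The function
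$r\chi(\tau/s_0)$ is $O(\langle\tau/s_0\rangle^{-2})$, so it contributes
$O(s_0)$ by \eqref{2-14}. The rest, $\rho=r\cdot(1-\chi(\tau/s_0))$, is
smooth and odd. Therefore $R=\int_{-\infty}^\tau\rho$ is
$O(\hbar\langle\tau/\hbar\rangle^{-2})$. Proposition~\ref{prop-2-2} applies
to a constant multiple of $\rho$ with $s=s_0$, and $\mathcal E\le Cs_0$ by
\eqref{2-14}.
\end{proof}

\section{Calculations: Weak Magnetic Field}\label{sect-3}

We absorb $\psi_2(x)\psi_1(y)$ into $\Omega$. By linearity we may take
$\Omega$ real. The squared kernels in \eqref{1-1} and \eqref{1-4} are
symmetric in $x,y$, so we may also assume that
$\Omega(x,y,z)=\Omega(y,x,-z)$. Then
\[
\Omega_0(z):=\Omega(y,y,z)\quad\text{is real and even.}
\]
Fix $\sigma$ as in \eqref{1-7}. We have
\[
I=h^{-2-\kappa}\int J(y)\,dy,\qquad
J(y)=\int\Omega(y+hz,y,z)\,|k_f+k_r|^2\,dz .
\]
Define $J^\W(y)$ in the same way, with $k^\W_y$ in place of $k_f+k_r$.

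\subsection{Linearization}\label{sect-3-1}

In this subsection $y$ is fixed, $\cD=\cD_y$, and $\approx$ means equality
modulo $O(\hbar^{1+\sigma})$.

\subsubsection{}
Put $\tilde\Omega(X,z)=\theta_\varepsilon(X)\Omega(y+X/\mu,y,z)$. Replacing
the weight in $J$ and $J^\W$ by $\tilde\Omega(\hbar z,z)$ costs
$O(\hbar^{1+\kappa})$. Indeed, for $|z|\ge\varepsilon/\hbar$ the weight is
$O(\hbar^\kappa)$ and $k_f$ is negligible, while $\|k_r\|^2\le C\hbar$ and
$k^\W_y=O(\langle z\rangle^{-3/2})$. Hence
\[
J\approx\cB(c_f+c_r,c_f+c_r),\qquad c_r=W^{-1}(\theta_{2\varepsilon}k_r),
\]
where
\[
\cB(c,c')=\int\tilde\Omega(\hbar z,z)\,Wc\,\overline{Wc'}\,dz
=\iint K(\xi,\eta)c(\xi)\overline{c'(\eta)}\,d\xi\,d\eta .
\]

The only estimate of $c_r$ that we need says that it is concentrated near
$\partial\cD$:
\begin{equation}\label{3-1}
\|c_r/\zeta\|\le C\hbar^{1/2},\qquad
\zeta(\xi)=\langle\lambda_y(\xi)/\hbar\rangle^{-2}.
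\end{equation}
To prove it, let $u=\theta_{2\varepsilon}k_r$. Each commutator of $H$ with
$\theta_{2\varepsilon}$ gains $\hbar$. So Proposition~\ref{prop-2-1}(iii) and
\eqref{2-3} give $\|H^ju\|\le C\hbar^{j+1/2}$ for $j\le2$.

By Egorov's theorem, $W\lambda_yW^{-1}$ is pseudodifferential. Its principal
symbol $\tilde\Lambda$ is given by
$\tilde\Lambda(X,\partial_XS(X,\xi))=\lambda_y(\xi)$. For $|X|<5\varepsilon$
the eikonal equation shows that $\tilde\Lambda=\Lambda$ near the zeros of
either function. Both are elliptic of order two for large $\xi$, so
$\tilde\Lambda/\Lambda$ is smooth there with bounded derivatives. Thus over
this region $W\lambda_yW^{-1}=B_1H+\hbar B_0$, with $B_0,B_1$
pseudodifferential of order zero. Squaring, we get
\[
\|\lambda_y^2c_r\|\le C\|(W\lambda_yW^{-1})^2u\|
\le C\sum_{j\le2}\hbar^{2-j}\|H^ju\|\le C\hbar^{5/2}.
\]
Together with $\|c_r\|\le C\hbar^{1/2}$ this is \eqref{3-1}.

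\subsubsection{}
Next we study the kernel $K$. Write $S(X,\xi)-S(X,\eta)=(\xi-\eta)\cdot Y$,
where
\[
Y=\int_0^1\partial_\xi S(X,\eta+t(\xi-\eta))\,dt=X+O(|X|^2).
\]
Since $\partial_XY=\mathrm{Id}+O(\varepsilon)$, we can invert this as $X=ZY$.
The matrix $Z=Z(Y,\xi,\eta)$ is real, invertible and uniformly smooth, and
$Z=\mathrm{Id}$ at $Y=0$. In the variable $w=Y/\hbar$ we find
\[
K=K[b]:=(2\pi)^{-4}\int e^{iw\cdot(\xi-\eta)}b\,dw,\qquad
b=\tilde\Omega(X,Zw)\,a(X,\xi)\overline{a(X,\eta)}\,
\det\frac{\partial X}{\partial Y}.
\]
We compare $b$ with $\Omega_0(w)$ and with $b^\W=\tilde\Omega(\hbar w,w)$.
The kernel $K^0=K[\Omega_0]$ is a real function of $\xi-\eta$, homogeneous of
degree $\kappa-2$ and smooth away from $0$. Also
$J^\W\approx\iint_{\cD\times\cD}K[b^\W]$.

Write $b\prec m(|w|)$ if
$|\partial_{\xi,\eta}^\alpha\partial_w^\beta b|\le
C_{\alpha\beta}\,m(|w|)|w|^{-\kappa-|\beta|}$. Both $b$ and $b^\W$ are
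supported in $|w|\le C/\hbar$. By \eqref{2-5},
\begin{equation}\label{3-2}
b\prec1,\qquad b-\Omega_0\prec\min(1,\hbar|w|).
\end{equation}
The Taylor expansion of $d=b-b^\W$ in $Y$ begins with the linear term
\[
\bigl((Y\cdot\partial_YZ|_{Y=0})w\bigr)\cdot\nabla\Omega_0(w)
+l(Y)\,\Omega_0(w).
\]
By \eqref{2-5}, the linear form $l$ is real modulo $O(\hbar)$. For
$Y=\hbar w$ this term is odd in $w$, because $\Omega_0$ is even. Consequently
\begin{equation}\label{3-3}
\Re K[d]=K[d^{\rm s}],\qquad
d^{\rm s}(w):=\tfrac12\bigl(d(w)+\overline{d(-w)}\bigr)
\prec\hbar^2\langle w\rangle^2 .
\end{equation}

Split the $w$-integrals smoothly into dyadic zones $|w|\asymp L$, where
$L\in2^{\mathbb Z}$. By integration by parts, in such a zone an amplitude
$\prec m$ produces a kernel bounded by
\begin{equation}\label{3-4}
Cm(L)L^{2-\kappa}\langle L(\xi-\eta)\rangle^{-3}.
\end{equation}
Its integral over a bounded set of $\eta$ is at most
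$Cm(L)L^{-\kappa}\min(1,L^2)$. Summing over $L$ and using \eqref{3-2}, we
obtain
\begin{equation}\label{3-5}
|K|\le C(\hbar+|\xi-\eta|)^{\kappa-2},\qquad
\sup_\xi\int_\cD|K-K^0|\,d\eta\le C\hbar^\sigma .
\end{equation}
The integral of $\zeta$ over any disc of radius $t$ is
$O(\hbar\min(t,1))$. Summing over dyadic $t\ge\hbar$, the first bound in
\eqref{3-5} therefore gives
\begin{equation}\label{3-6}
\sup_\xi\int|K(\xi,\eta)|\,\zeta(\eta)\,d\eta\le C\hbar^\sigma .
\end{equation}

Now integrate $K[d^{\rm s}]$ over $\cD\times\cD$. The zones $L\le1$ give
$O(\hbar^2)$. For $L>1$ write
$e^{iw\cdot\xi}=\operatorname{div}_\xi(-iw|w|^{-2}e^{iw\cdot\xi})$ and apply
the divergence theorem in $\cD$. This leaves integrals over
$\partial\cD\times\cD$ and $\cD\times\cD$ of kernels bounded by \eqref{3-4}
with $m(L)=\hbar^2L$. Their sum is at most
$C\sum_{1<L\le C/\hbar}\hbar^2L^{1-\kappa}\le C\hbar^{1+\sigma}$. Since
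$\cB(1_\cD,1_\cD)$ and $J^\W$ are real, \eqref{3-3} yields
\begin{equation}\label{3-7}
\cB(1_\cD,1_\cD)\approx J^\W .
\end{equation}

\subsubsection{}
Write
\[
c_f+c_r=1_\cD+c_1+c_2,\qquad c_1=c_f-f(\lambda_y),\quad c_2=c_r-r(\lambda_y).
\]
Here $c_1=O(\hbar)$ has bounded support and $\Re c_1=O(\hbar^2)$. The
function $c_2$ satisfies \eqref{3-1}. Since
$d\xi=\frac12\sqrt g\,d\lambda_y\,d\vartheta$, the Cauchy inequality gives
\begin{equation}\label{3-8}
\int|c_2|\,d\xi\le C\hbar,\qquad
\int|c_2|\,|\lambda_y|^\sigma d\xi\le C\hbar^{1+\sigma}.
\end{equation}

The quadratic terms are small. By \eqref{3-5} and \eqref{3-8},
$\cB(c_1,c_1)$ and $\cB(c_2,c_1)$ are $O(\hbar^2)$. By Schur's test and
\eqref{3-6},
\[
|\cB(c_2,c_2)|\le\|c_2/\zeta\|^2\,\sup_\xi\int|K|\,\zeta^2\,d\eta
\le C\hbar^{1+\sigma}.
\]
In the linear term $2\Re\cB(c_1+c_2,1_\cD)$ we may replace $K$ by $K^0$,
again by \eqref{3-5} and \eqref{3-8}. Then $c_1$ drops out, because $K^0$ is
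real. With \eqref{3-7} this gives
\begin{equation}\label{3-9}
J\approx J^\W+2\Re\int q^0c_2\,d\xi,\qquad
q^0(\xi)=\int_\cD K^0(\xi-\eta)\,d\eta .
\end{equation}

The dyadic pieces of $q^0$ are $O(L^{-\kappa}\min(1,L^2))$, and their
gradients obey this bound with an extra factor $L$. So $q^0$ is bounded and
H\"older continuous with exponent $\sigma$.

On $\partial\cD_y$ it is smooth in $(y,\vartheta)$. Indeed, let $\xi^*$ be the
boundary point with angle $\vartheta$. There is a linear map $\mathcal M$,
smooth in $(y,\vartheta)$, that takes the unit disc to $\cD_y$ and
$e_1=(1,0)$ to $\xi^*$. Then
\[
q^0(\xi^*)=|\det\mathcal M|\int_{|\eta|\le1}
K^0\bigl(\mathcal M(e_1-\eta)\bigr)\,d\eta ,
\]
and differentiation in $(y,\vartheta)$ preserves the integrable bound
$C|e_1-\eta|^{\kappa-2}$.

Thus $q=\chi(\lambda)\,q^0(\xi^*)$, as a function of $(y,\lambda,\vartheta)$,
is a symbol independent of $h$ and $\mu$. It satisfies
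$|q^0(\xi)-q(y,\xi)|\le C|\lambda_y(\xi)|^\sigma$. By \eqref{3-8} we may
replace $q^0$ by $q$ in \eqref{3-9}. After that we may replace $c_2$ by
$c_r$, since $\chi r$ is odd and so $\int q\,r(\lambda_y)\,d\xi=0$.

It remains to identify $\int qc_r\,d\xi$. In the variable $z$, the kernel of
$\Op(q)$ at $(0,z)$ equals
\[
(2\pi)^{-2}\int e^{-iz\cdot\eta}q(y,\eta)\,d\eta
+O(\hbar\langle z\rangle^{-N})\qquad\text{for every }N.
\]
By \eqref{2-5}, $u_\xi=e^{iz\cdot\xi}+O(\hbar\langle z\rangle^2)$. Hence
$(\Op(q)u_\xi)(0)=q(y,\xi)+O(\hbar)$, uniformly in $\xi$. Integrate this
against $c_r$, whose $L^1$ norm is $O(\hbar)$. The rapid decay of the kernel
lets us replace $Wc_r=\theta_{2\varepsilon}k_r$ by $k_r$. We get
$\int qc_r\,d\xi=(2\pi)^2(\Op(q)k_r)(0)+O(\hbar^2)$, and we have proved

\begin{proposition}\label{prop-3-1}
There is a symbol $q$, independent of $h$ and $\mu$, such that uniformly in
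$y$
\[
J(y)=J^\W(y)+2(2\pi h)^2\Re\bigl(\Op(q)r(H)\bigr)(y,y)+O(\hbar^{1+\sigma}).
\]
\end{proposition}

\subsection{Main Theorem}

\begin{theorem}\label{thm-3-2}
Assume \eqref{1-3}, \eqref{2-1} and \eqref{2-2}. Then \eqref{1-7} holds. In
particular, $|I-\cI|$ is bounded by a constant times \eqref{1-5} for
$1\le\mu\le\epsilon(h|\log h|)^{-1/4}$, and by a constant times \eqref{1-6}
for $\epsilon(h|\log h|)^{-1/4}\le\mu\le\epsilon(h|\log h|)^{-2/5}$.
\end{theorem}

\begin{proof}
Integrate Proposition~\ref{prop-3-1} in $y$. The middle term becomes a trace,
so Proposition~\ref{prop-2-3} gives
\[
h^{2+\kappa}I=\int J^\W(y)\,dy+O(h/\mu+\hbar^{1+\sigma}).
\]
On the other hand,
\begin{equation}\label{3-10}
h^{2+\kappa}\cI=\iint\Omega(y+\tfrac h2z,\,y-\tfrac h2z,\,z)\,
|k^\W_y(z)|^2\,dz\,dy .
\end{equation}
The weights in $J^\W$ and in \eqref{3-10} differ by
\[
\tfrac h2\,z\cdot\nabla_y\bigl[\Omega(y,y,z)\bigr]
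+O\bigl(\min(h|z|,h^2|z|^2)\,|z|^{-\kappa}\bigr).
\]
The first term is odd in $z$, while $|k^\W_y|^2$ is even and
$O(\langle z\rangle^{-3})$. So the first term contributes $0$ and the second
$O(h^{1+\sigma})$. This proves \eqref{1-7}.

Now take $\sigma=\min(\kappa,\frac23)$. If $\kappa\le\frac23$, the last term
of \eqref{1-7} is $\mu^{\kappa+1}h^{-1}\le\mu^{2\kappa+1}h^{-1}$. Otherwise
it is $\mu^{5/3}h^{-1/3-\kappa}$, which is below both the last term of
\eqref{1-5} and the first term of \eqref{1-6}. The term
$\mu^{-1}h^{-1-\kappa}$ appears in \eqref{1-5}. In the second range it is
dominated by the first term of \eqref{1-6}, since there
$\mu^4h|\log h|\ge\epsilon^4$.
\end{proof}

\begin{remark}\label{rem-3-3}
(i) The remainder in \eqref{1-7} is $O(\mu^{-1}h^{-1-\kappa})$ for
$\mu\le h^{-\sigma/(2+\sigma)}$. If $\kappa\ge1$, this covers
$\mu\le h^{-1/3+\delta}$ for every $\delta>0$.

\medskip\noindent
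(ii) Taylor's formula in \eqref{3-10} shows that in Theorem~\ref{thm-3-2} one
can replace $\cI$ by $\varkappa_0h^{-2-\kappa}+\varkappa_1h^{-1-\kappa}$.
With the cut-offs included in $\Omega$, the coefficients are
\begin{align*}
\varkappa_0&=\iint\Omega(y,y,z)\,|k^\W_y(z)|^2\,dz\,dy,\\
\varkappa_1&=\frac12\iint z\cdot(\partial_x\Omega-\partial_y\Omega)(y,y,z)\,
|k^\W_y(z)|^2\,dz\,dy .
\end{align*}
The first term is the standard Weyl expression of \cite{I1}, to which
\cite{I2} refers. (The definition of $\hat\Omega$ in \cite{I1} has an extra
factor $2$, which the constant coefficient case shows to be a misprint.)

That expression is written for weights in the normal form
$\Omega(\frac12(x+y),x-y)$, for which $\varkappa_1=0$. Also $\varkappa_1=0$,
with arbitrary $\psi_1,\psi_2$, whenever $\Omega$ is even in $z$, for example
for $\omega=|x-y|^{-\kappa}$.

For a general weight the reduction to the normal form costs
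$O(h^{-1-\kappa})$, which is too much here. One must then keep $\varkappa_1$,
as \eqref{1-4} does. For instance, let
$\Omega=\psi(x)\psi(y)(x_1-y_1)z_1|z|^{-1-\kappa}$ with real $\psi\not\equiv0$.
Then $\varkappa_0=0$ and $\varkappa_1>0$. For $\mu=|\log h|$ we get
$I\asymp h^{-1-\kappa}$, whereas \eqref{1-5} is $o(h^{-1-\kappa})$.
\end{remark}

\begin{thebibliography}{BBMN}

\bibitem[BBMN]{BBMN} N.~Benedikter, C.~Boccato, D.~Monaco, N.~N.~Nguyen,
\emph{Derivation of Hartree--Fock dynamics and semiclassical commutator
estimates for fermions in a magnetic field}, arXiv:2503.16001.

\bibitem[BS]{BS} M.~Sh.~Birman, M.~Z.~Solomyak, \emph{Double operator
integrals in a Hilbert space}, Integral Equations Operator Theory 47 (2003),
131--168.

\bibitem[DS]{DS} M.~Dimassi, J.~Sj\"ostrand, \emph{Spectral Asymptotics in
the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem[FM]{FM} S.~Fournais, S.~Mikkelsen, \emph{An optimal semiclassical
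bound on certain commutators}, arXiv:1912.08467.

\bibitem[H]{Ho} L.~H\"ormander, \emph{The spectral function of an elliptic
operator}, Acta Math. 121 (1968), 193--218.

\bibitem[I0]{I0} V.~Ivrii, \emph{Microlocal Analysis and Precise Spectral
Asymptotics}, Springer, 1998.

\bibitem[I1]{I1} V.~Ivrii, \emph{Sharp spectral asymptotics for Dirac
energy}, arXiv:0708.3934.

\bibitem[I2]{I2} V.~Ivrii, \emph{Sharp spectral asymptotics for Dirac energy.
II. Magnetic Schr\"odinger operator}, arXiv:0712.0494.

\bibitem[I3]{I3} V.~Ivrii, \emph{2D- and 3D-magnetic Schr\"odinger operators:
short loops, pointwise spectral asymptotics and asymptotics of Dirac energy},
arXiv:1008.3587.

\bibitem[K]{K} M.~Kruskal, \emph{Asymptotic theory of Hamiltonian and other
systems with all solutions nearly periodic}, J. Math. Phys. 3 (1962),
806--828.

\bibitem[M]{M} E.~Mourre, \emph{Absence of singular continuous spectrum for
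certain self-adjoint operators}, Comm. Math. Phys. 78 (1981), 391--408.

\bibitem[W]{We} F.~Wegner, \emph{Bounds on the density of states in
disordered systems}, Z. Phys. B 44 (1981), 9--15.

\bibitem[Z]{Z} M.~Zworski, \emph{Semiclassical Analysis}, American
Mathematical Society, 2012.

\end{thebibliography}
\end{document}
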